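\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\Prob{\mathbf{P}}
\def\Pen{\mathit{Pen}}

\begin{document}

\title{A short proof of Golubev's oracle inequality for spectral regularization with unknown noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Golubev \cite{G2} proved an oracle inequality for a data-driven choice among ordered spectral regularizations in the model $Y=X\beta+\sigma\xi$, where $X$ may be severely ill-posed and $\sigma$ is unknown. We give a short proof that relies only on the maximal inequalities of Doob and Ville. It needs no chaining, no law of the iterated logarithm and no generalized H\"older inequality. It also shows that one of the two conditions of the theorem, and its additive remainder term, can be dropped.
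\end{abstract}

\section{Introduction and main results}

Suppose that $\beta\in\mathbb{R}^p$ is to be estimated from
\[
Y=X\beta+\sigma\xi .
\]
Here the $n\times p$ matrix $X$ is given and has rank $p$, the vector $\xi$ is standard Gaussian in $\mathbb{R}^n$, and $\sigma>0$ is not known. Let $\lambda(1)\ge\dots\ge\lambda(p)>0$ be the eigenvalues of $X^\top X$, let $\psi_k$ be corresponding orthonormal eigenvectors, and put $\beta(k)=\langle\beta,\psi_k\rangle$. In this basis the least squares estimate $\hat\beta_0$ has coordinates
\[
y(k)=\beta(k)+\sigma\lambda^{-1/2}(k)\xi'(k),\qquad k=1,\dots,p,
\]
with independent $\mathcal N(0,1)$ variables $\xi'(k)$. A spectral regularization damps the coordinates with small $\lambda(k)$ by weights $h_\alpha(k)=\mathcal H_\alpha[\lambda(k)]$. The estimate is $\hat\beta_\alpha=\sum_k h_\alpha(k)y(k)\psi_k$, and its risk is
\[
L_\alpha(\beta)=\sum_{k=1}^p[1-h_\alpha(k)]^2\beta^2(k)+\sigma^2\|h_\alpha\|_\lambda^2,
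\qquad \|h_\alpha\|_\lambda^2=\sum_{k=1}^p\frac{h_\alpha^2(k)}{\lambda(k)} .
\]
As in \cite{G2}, the weights are ordered smoothers in the sense of Kneip \cite{K}, indexed so that a larger $\alpha$ means more smoothing.

\begin{definition}
The family $\{h_\alpha,\ \alpha\in[\alpha_\circ,\alpha^\circ]\}$ is ordered if $h_\alpha(k)$ takes values in $[0,1]$ and is nonincreasing both in $k$ and in $\alpha$.
\end{definition}

The classical way to select $\alpha$ is to minimize an unbiased estimate of the risk. Oracle inequalities for this rule were obtained in \cite{K} for the prediction error and in \cite{CGPT} for polynomially decreasing spectra. Severely ill-posed problems call for a heavier penalty. The one introduced in \cite{G1} is
\[
\Pen(\alpha)=2\sum_{k=1}^p\frac{h_\alpha(k)}{\lambda(k)}+(1+\gamma)Q^+(\alpha),
\]
where $\gamma$ is a small positive number and $Q^+$ is defined as follows. Set
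\[
g_\alpha=2h_\alpha-h_\alpha^2,\quad a_\alpha(k)=\frac{g_\alpha(k)}{\lambda(k)},\quad
D(\alpha)=\sqrt2\,\|a_\alpha\|,\quad \rho_\alpha(k)=\frac{\sqrt2\,a_\alpha(k)}{D(\alpha)},
\]
and $F(x)=\frac12\log(1-2x)+x+2x^2/(1-2x)$ for $0\le x<1/2$. Then $Q^+(\alpha)$ and $\mu_\alpha\ge0$ are determined by
\begin{equation}\label{Q}
Q^+(\alpha)=2D(\alpha)\mu_\alpha\sum_{k=1}^p\frac{\rho_\alpha^2(k)}{1-2\mu_\alpha\rho_\alpha(k)},
\qquad
\sum_{k=1}^pF[\mu_\alpha\rho_\alpha(k)]=\log\frac{D(\alpha)}{D(\alpha^\circ)} .
\end{equation}
The role of $Q^+$ is to dominate the quadratic noise terms for all $\alpha$ at once. We prove this in the following form, a variant of \cite[Theorem 1]{G1}.

\begin{proposition}\label{prop}
Let $u_\alpha(k)$ be nonincreasing in $\alpha$, with $0\le u_\alpha(k)\le a_\alpha(k)$. Then for every $\theta>1$
\[
\E\sup_\alpha\biggl[\sum_{k=1}^pu_\alpha(k)[\xi'^2(k)-1]-\frac{\theta^2}{\sqrt2}\,Q^+(\alpha)\biggr]_+\le C(\theta)D(\alpha^\circ),
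\]
where $C(\theta)$ depends on $\theta$ only.
\end{proposition}

Since $\sigma$ is unknown, it is estimated from the residuals. The method of \cite{G2} takes for $\hat\alpha$ a measurable minimizer over $[\alpha_\circ,\alpha^\circ]$ of
\[
R_\alpha=\|\hat\beta_0-\hat\beta_\alpha\|^2+\hat\sigma_\alpha^2\Pen(\alpha),
\qquad
\hat\sigma^2_\alpha=\frac{\|Y-X\hat\beta_\alpha\|^2}{\|1-h_\alpha\|^2}.
\]
We put $h_\alpha(k)=0$ for $p<k\le n$ and $\|1-h_\alpha\|^2=\sum_{k=1}^\nu[1-h_\alpha(k)]^2$. The notation of \cite{G2} allows $\nu=n$ or $\nu=p$, and the proof covers both. The definitions require $D(\alpha^\circ)>0$ and $\|1-h_{\alpha_\circ}\|>0$, which we assume.

The benchmark is the penalized oracle risk
\[
r(\beta)=\inf_{\alpha_\circ\le\alpha\le\alpha^\circ}\bar R_\alpha(\beta),\qquad
\bar R_\alpha(\beta)=\E(R_\alpha+\mathcal C),\qquad \mathcal C=-\|\hat\beta_0-\beta\|^2 .
\]
For $\nu=n$ this is the expression given in \cite{G2}:
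\[
\bar R_\alpha(\beta)=L_\alpha(\beta)+(1+\gamma)\sigma^2Q^+(\alpha)
+\frac{\Pen(\alpha)}{\|1-h_\alpha\|^2}\sum_{k=1}^p[1-h_\alpha(k)]^2\lambda(k)\beta^2(k).
\]
Two conditions are imposed in \cite{G2}: for some $C_2>0$ and all $\alpha$,
\begin{gather}
\|h_\alpha\|_\lambda^2\ge C_2\sum_{k=1}^p\frac{h_\alpha(k)}{\lambda(k)},\label{A}\\
\frac{\|h_\alpha\|_\lambda^2}{\log[D(\alpha)/D(\alpha^\circ)]}+\max_k\frac{h_\alpha(k)}{\lambda(k)}\ge C_2D(\alpha).\label{B}
\end{gather}
The cost of estimating $\sigma$ is measured there by
\[
\Psi=\frac{1}{\|1-h_{\alpha_\circ}\|}\biggl\{\Lambda+\log\biggl(1+\frac{\Pen(\alpha_\circ)}{\Pen(\alpha^\circ)}\biggr)\biggr\},
\]
where $\Lambda$ is the square root of an iterated logarithm.\footnote{It is printed as $[\log\log(1+\|1-h_{\alpha_\circ}\|^2/\|1-h_{\alpha^\circ}\|^2)]^{1/2}$, apparently with the ratio inverted.} We allow any $\Lambda\ge0$, including $\Lambda=0$. Throughout, $C$ denotes constants that depend only on $C_2$.

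\begin{theorem}[Golubev {\cite[Theorem 1]{G2}}]\label{thm1}
Let $0<\gamma\le1$, and assume \eqref{A} and \eqref{B}. Then for all $\beta\in\mathbb R^p$
\begin{equation}\label{golubev}
\begin{split}
\E\|\beta-\hat\beta_{\hat\alpha}\|^2\le{}&\biggl[1+C\Psi+C\log^{-1/2}\frac{r(\beta)}{\sigma^2D(\alpha^\circ)}\biggr]r(\beta)\\
&+\frac{C\sigma^2D(\alpha^\circ)}{[1-C\Psi/\gamma]_+\sqrt\gamma}\,
\mathcal R\biggl[\frac{r(\beta)}{\sigma^2\gamma D(\alpha^\circ)}+\frac1{\gamma^4}\biggr],
\end{split}
\end{equation}
where $\mathcal R(x)=x/\log x$.
\end{theorem}

This range of $\gamma$ contains the interval $(0,1/4)$ used in the proof in \cite{G2}. We obtain Theorem~\ref{thm1} from a stronger statement, in which $\Psi$ is replaced by
\[
\Phi=\frac1{\|1-h_{\alpha_\circ}\|}\log^{1/2}\biggl(1+\frac{\Pen(\alpha_\circ)}{\Pen(\alpha^\circ)}\biggr).
\]

\begin{theorem}\label{thm2}
Let $\gamma\ge0$, and assume \eqref{A} and $\Phi\le C_2/200$. Then for all $\beta\in\mathbb R^p$
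\begin{equation}\label{main}
\E\|\beta-\hat\beta_{\hat\alpha}\|^2\le\biggl[1+C\Phi+C\log^{-1/2}\biggl({\rm e}+\frac{r(\beta)}{\sigma^2D(\alpha^\circ)}\biggr)\biggr]r(\beta).
\end{equation}
\end{theorem}

To deduce Theorem~\ref{thm1}, note that $\Phi\le\Psi/\sqrt{\log2}\le2\Psi$, and take $C\ge400/C_2$ in \eqref{golubev}. If $C\Psi\ge\gamma$, the right-hand side of \eqref{golubev} is infinite. Otherwise $\Phi\le C_2/200$, and \eqref{main} gives \eqref{golubev} without its second line.\footnote{The logarithmic term in \eqref{golubev} is defined only for $r(\beta)>\sigma^2D(\alpha^\circ)$. In the opposite case \eqref{main} gives \eqref{golubev} with that term deleted, because the second line is then at least $Cr(\beta)$.} In particular, Condition \eqref{B} is not needed.

We close this section by comparing the arguments. The proof in \cite{G2}, the only one we know of, uses seven propositions from \cite{G1} and eight further lemmas. It rests on chaining, as do the later treatments of ordered smoothers in \cite{KPY} and \cite{BY}, which concern the prediction error with known $\sigma$. The present proof differs in three places.
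\begin{itemize}
\item An ordered process is an average of martingales, so Doob's inequality replaces chaining (Lemma~\ref{doob}).
\item One supermartingale bounds $\hat\sigma^2_\alpha$ from below for all $\alpha$, whatever $\beta$ is (Lemma~\ref{var}). This replaces Lemmas 1--5 of \cite{G2}.
\item The errors are collected in one random variable with a small mean, and $\hat\alpha$ is localized pathwise. This replaces the bounds on moments of order $1+\gamma/4$ in Lemmas 6--8 of \cite{G2}.
\end{itemize}
We also use the fact that \eqref{Q} equals $\sqrt2$ times a Chernoff bound. This is why our constants do not depend on $\gamma$; see the remark at the end.

Several ingredients are borrowed. Writing a bounded function as an average of the indicators of its level sets is a standard device in empirical process theory (see, e.g., \cite{VW}), and so is slicing an index set. The analogy between ordered smoothers and the spectral cut-off goes back to Kneip, as does the plan of first localizing $\hat\alpha$ (see \cite{KPY}). The statement of Lemma~\ref{gauss}, bounds of the type \eqref{qbounds}, the expansion \eqref{crit} and the first inequality in \eqref{cross} come from \cite{G1,G2}. All of them are proved below.

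\section{Proofs}

Dividing $Y$ and $\beta$ by $\sigma$ leaves $\hat\alpha$ unchanged, so we take $\sigma=1$. We use two facts about a finite nonnegative sequence $M_0,\dots,M_J$ (see, e.g., \cite{N}). If it is a submartingale, then $\E\max_jM_j^2\le4\E M_J^2$ (Doob). If it is a supermartingale with $M_0=1$, then $\Prob\{\max_jM_j\ge x\}\le1/x$ for $x>0$ (Ville).

Each process below depends continuously on a finite-dimensional nonrandom parameter, such as $(u_\alpha,Q^+(\alpha))$. Its supremum can therefore be taken over a fixed countable set. By monotone convergence, we may assume that the index set is finite whenever we bound the mean of a supremum.

\subsection{Ordered processes as averages of martingales}

Inequalities between vectors are understood coordinatewise. A \emph{chain} is a set of vectors in $[0,\infty)^p$, any two of which are comparable.

\begin{lemma}\label{doob}
Let $\zeta\in\mathbb R^p$ have independent centered coordinates, and let $\mathcal U$ be a chain with $u\le b$ for all $u\in\mathcal U$. Then for every convex $\varphi:\mathbb R\to[0,\infty)$
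\[
\E\sup_{u\in\mathcal U}\varphi^2(\langle u,\zeta\rangle)\le4\,\E\varphi^2(\langle b,\zeta\rangle).
\]
In particular, for all $s\in\mathbb R$,
\begin{equation}\label{max}
\E\sup_{u\in\mathcal U}|\langle u,\zeta\rangle|\le2\bigl[\E\langle b,\zeta\rangle^2\bigr]^{1/2},
\qquad
\E\sup_{u\in\mathcal U}{\rm e}^{s\langle u,\zeta\rangle}\le4\,\E{\rm e}^{s\langle b,\zeta\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\langle u,\zeta\rangle=\int_0^1S_t(u)\,dt,\qquad S_t(u)=\sum_{k:\,u(k)>tb(k)}b(k)\zeta(k).
\]
For fixed $t$, the set of summation grows with $u$. So the sums $S_t(u)$, taken in increasing order of $u$ and followed by $\langle b,\zeta\rangle$, form a martingale. Their images under $\varphi$ form a nonnegative submartingale. The inequalities of Jensen and Doob give
\[
\E\sup_u\varphi^2(\langle u,\zeta\rangle)\le\int_0^1\E\sup_u\varphi^2(S_t(u))\,dt\le4\,\E\varphi^2(\langle b,\zeta\rangle).
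\]
For \eqref{max}, take $\varphi(x)=|x|$ and $\varphi(x)={\rm e}^{sx/2}$.
\end{proof}

The following consequence will control the cross terms.

\begin{lemma}\label{gauss}
Let $\zeta$ have independent centered Gaussian coordinates, let $\mathcal U$ be a chain, and put $v(u)=\E\langle u,\zeta\rangle^2$. Then for every $s>0$
\[
\E\sup_{u\in\mathcal U}\bigl[|\langle u,\zeta\rangle|-sv(u)\bigr]_+\le34/s .
\]
\end{lemma}

\begin{proof}
On the slice $\{u\in\mathcal U: j\le s^2v(u)<j+1\}$, apply \eqref{max} with $\pm s$ and with $b$ the largest element of the slice. This gives $\E\sup{\rm e}^{s|\langle u,\zeta\rangle|}\le8{\rm e}^{(j+1)/2}$. Since $[x]_+\le{\rm e}^{sx}/s$, the mean in question is at most $s^{-1}\sum_{j\ge0}8{\rm e}^{(j+1)/2-j}\le34/s$.
\end{proof}

\subsection{Estimating the noise variance}

Put $N=\|1-h_{\alpha_\circ}\|^2$ and $\Delta=\sup_\alpha(1-\hat\sigma_\alpha^2)$. Note that $\|1-h_\alpha\|^2\ge N$ for all $\alpha$.

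\begin{lemma}\label{var}
For all $\beta$, $\alpha$ and $t\ge0$,
\[
\E\hat\sigma_\alpha^2\ge1,\qquad
\E|\hat\sigma_\alpha^2-\E\hat\sigma_\alpha^2|\le\frac{2\,\E\hat\sigma_\alpha^2}{\sqrt N},\qquad
\E[\Delta-2t]_+\le\sqrt{\frac\pi N}\,{\rm e}^{-Nt^2}.
\]
\end{lemma}

\begin{proof}
Complete the vectors $X\psi_k/\sqrt{\lambda(k)}$ to an orthonormal basis of $\mathbb R^n$. The coordinates $z_k$ of $Y$ in this basis are independent Gaussian variables of variance one, and
\[
\hat\sigma_\alpha^2=\sum_{k=1}^nc_kz_k^2\Big/\sum_{k=1}^\nu c_k,\qquad c_k=[1-h_\alpha(k)]^2\in[0,1].
\]
Thus $\E\hat\sigma^2_\alpha\ge1$. Since $\operatorname{Var}z_k^2=2+4(\E z_k)^2\le4\E z_k^2$, we get $\operatorname{Var}\hat\sigma_\alpha^2\le4\E\hat\sigma_\alpha^2/N$, and the second claim follows.

Let $s>0$. Whatever the mean of $z_k$ is, $\E{\rm e}^{-sz_k^2}\le(1+2s)^{-1/2}\le{\rm e}^{-s+s^2}$. Hence, with
\[
S_j=\sum_{\nu-j<k\le\nu}(1-s-z_k^2),\qquad j=0,\dots,\nu,
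\]
the sequence ${\rm e}^{sS_j}$ is a supermartingale starting at $1$. As $c_k$ is nondecreasing in $k$, the sum $\sum_{k\le\nu}c_k(1-s-z_k^2)$ is a convex combination of $S_0,\dots,S_\nu$. Therefore
\[
\|1-h_\alpha\|^2(1-s-\hat\sigma_\alpha^2)\le\max_jS_j\quad\text{for all }\alpha .
\]
Ville's inequality gives $\Prob\{\Delta>2s\}\le\Prob\{\max_jS_j\ge sN\}\le{\rm e}^{-Ns^2}$. So
$\E[\Delta-2t]_+\le2\int_t^\infty{\rm e}^{-Ns^2}ds\le\sqrt{\pi/N}\,{\rm e}^{-Nt^2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Write
\[
D_\circ=D(\alpha^\circ),\quad x_\alpha=\log\frac{D(\alpha)}{D_\circ},\quad
m_\alpha=\max_ka_\alpha(k),\quad q_\alpha=\frac{Q^+(\alpha)}{\sqrt2}.
\]
Let $\eta_\alpha=\sum_ka_\alpha(k)[\xi'^2(k)-1]$. This variable has variance $D^2(\alpha)$. Its cumulant function $K_\alpha(s)=\log\E{\rm e}^{s\eta_\alpha}$ is infinite for $s\ge1/(2m_\alpha)$, and for smaller $s\ge0$
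\begin{equation}\label{K}
K_\alpha(s)=-\sum_{k=1}^p\Bigl\{\tfrac12\log[1-2sa_\alpha(k)]+sa_\alpha(k)\Bigr\}
=\sum_{k=1}^p\sum_{j\ge2}\frac{[2sa_\alpha(k)]^j}{2j}.
\end{equation}

\begin{lemma}\label{pen}
We have
\begin{equation}\label{chernoff}
q_\alpha=\inf_{s>0}\frac{x_\alpha+K_\alpha(s)}s,
\end{equation}
and the infimum is attained if $x_\alpha>0$. Moreover, $\Pen(\alpha)$ is nonincreasing in $\alpha$, and
\begin{equation}\label{qbounds}
\max\bigl\{D(\alpha)\sqrt{2x_\alpha},\ 2m_\alpha x_\alpha\bigr\}\le q_\alpha\le D(\alpha)(2x_\alpha+1).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\alpha$. With $s_*=\sqrt2\mu/D$ we have $\mu\rho(k)=s_*a(k)$. Since $K'(s)=\sum_k2sa^2(k)/[1-2sa(k)]$, the two equations \eqref{Q} read
\[
Q^+=\sqrt2K'(s_*),\qquad s_*K'(s_*)-K(s_*)=x .
\]
Thus $s\mapsto qs-x$ is the tangent to the convex function $K$ at $s_*$, which proves \eqref{chernoff}. The quantities $x_\alpha$ and $K_\alpha(s)$ are nonincreasing in $\alpha$, hence so are $q_\alpha$ and $\Pen(\alpha)$.

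The lower bounds in \eqref{qbounds} follow from \eqref{chernoff}, because $K(s)\ge s^2D^2/2$ and only $s<1/(2m)$ matter. For the upper bound take $s=1/(2D)$. Then $2sm\le1/\sqrt2$, and \eqref{K} gives $K(s)\le s^2D^2/[2(1-2sm)]\le1/2$.
\end{proof}

We can now prove the proposition. Let $\chi_\alpha=\sum_ku_\alpha(k)[\xi'^2(k)-1]$. By \eqref{max}, the indices with $x_\alpha<1$ contribute at most $2{\rm e}D_\circ$. For the other indices \eqref{qbounds} gives
\begin{equation}\label{range}
D_\circ\le q_\alpha\le3D(\alpha)x_\alpha\le D_\circ{\rm e}^{3x_\alpha}.
\end{equation}
Split them into the slices $A_j=\{\alpha: x_\alpha\ge1,\ \theta^j\le q_\alpha/D_\circ<\theta^{j+1}\}$, $j\ge0$.

Fix a nonempty slice, and let $a,D,x,q,K$ refer to its smallest index. Then $u_\alpha\le a$ and $\theta q_\alpha\ge q$ on $A_j$. Let $s$ attain the infimum in \eqref{chernoff}, so that $sq=x+K(s)$. By \eqref{range}, $1/s\le q/x\le3D$ and ${\rm e}^x\ge\theta^{j/3}$. Applying \eqref{max} with $b=a$, we obtain
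\[
\begin{split}
\E\sup_{\alpha\in A_j}[\chi_\alpha-\theta^2q_\alpha]_+
&\le\frac4s\,{\rm e}^{K(s)-\theta sq}\le12D{\rm e}^{-\theta x}\\
&=12D_\circ{\rm e}^{-(\theta-1)x}\le12D_\circ\,\theta^{-j(\theta-1)/3}.
\end{split}
\]
Summing this geometric series completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}

Fix a nonrandom $\bar\alpha\in[\alpha_\circ,\alpha^\circ]$ and put
\[
r=\bar R_{\bar\alpha}(\beta),\qquad\epsilon=\log^{-1/2}({\rm e}+r/D_\circ),\qquad\delta=\epsilon+\Phi .
\]
It suffices to show that the risk is at most $(1+C\delta)r$, since we may then let $r$ tend to $r(\beta)$. Write
\[
L_\alpha=L_\alpha(\beta),\qquad Q_\alpha=(1+\gamma)Q^+(\alpha),\qquad T_\alpha=L_\alpha+Q_\alpha,
\]
and define, for $f=h$ and $f=g$,
\[
Z^f_\alpha=\sum_{k=1}^p[f_\alpha(k)-f_{\bar\alpha}(k)]\frac{\beta(k)\xi'(k)}{\sqrt{\lambda(k)}},
\qquad
\eta'_\alpha=\sum_{k=1}^p\frac{h_\alpha^2(k)}{\lambda(k)}[\xi'^2(k)-1].
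\]
Expanding the squares and using $(1-h)^2=1-g$ and $h(1-h)=g-h$, we get
\begin{align}
R_\alpha+\mathcal C&=T_\alpha-\eta_\alpha-2Z^g_\alpha+(\hat\sigma_\alpha^2-1)\Pen(\alpha)+G,\label{crit}\\
\|\beta-\hat\beta_\alpha\|^2&=L_\alpha+\eta'_\alpha+2Z_\alpha^h-2Z_\alpha^g+G',\label{loss}
\end{align}
where $G$ and $G'$ are centered Gaussian variables that do not depend on $\alpha$. In particular,
\begin{equation}\label{r}
r=T_{\bar\alpha}+(\E\hat\sigma_{\bar\alpha}^2-1)\Pen(\bar\alpha)\ge T_{\bar\alpha}.
\end{equation}
With $U=(\hat\sigma_{\bar\alpha}^2-\E\hat\sigma_{\bar\alpha}^2)\Pen(\bar\alpha)-\eta_{\bar\alpha}$, the inequality $R_{\hat\alpha}\le R_{\bar\alpha}$ becomes
\begin{equation}\label{basic}
T_{\hat\alpha}\le r+\eta_{\hat\alpha}+2Z_{\hat\alpha}^g+(1-\hat\sigma_{\hat\alpha}^2)\Pen(\hat\alpha)+U .
\end{equation}

\medskip\noindent\emph{Step 1: deterministic bounds.}
Condition \eqref{A} forces $C_2\le1$ and gives $\Pen(\alpha)\le2T_\alpha/C_2$. Hence $\Pen(\bar\alpha)\le Cr$ and $D_\circ\le D(\bar\alpha)\le\sqrt2\,\Pen(\bar\alpha)\le Cr$. We claim that for all $\alpha$
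\begin{equation}\label{Dm}
D(\alpha)\le C\epsilon(r+T_\alpha),\qquad m_\alpha\le C\epsilon^2(r+T_\alpha).
\end{equation}
If $2x_\alpha\ge\epsilon^{-2}$, this follows from \eqref{qbounds} and $q_\alpha\le T_\alpha$. Otherwise
\[
m_\alpha\le D(\alpha)\le D_\circ({\rm e}+r/D_\circ)^{1/2}\le C\epsilon^2r,
\]
because $t^{-1}({\rm e}+t)^{1/2}\log({\rm e}+t)$ is bounded for $t\ge1/C$. This proves \eqref{Dm}. In particular, $D_\circ\le D(\bar\alpha)\le C\epsilon r$.

\medskip\noindent\emph{Step 2: the random terms.}
There is a random variable $W\ge0$ with $\E W\le C\delta r$ such that, simultaneously for all $\alpha$,
\begin{align}
\max\{\eta_\alpha,\eta'_\alpha\}&\le0.9\,Q_\alpha+W,\label{w1}\\
\max\{|Z_\alpha^h|,|Z_\alpha^g|\}&\le\epsilon T_\alpha/100+W,\label{w2}\\
(1-\hat\sigma_\alpha^2)\Pen(\alpha)&\le4\Phi T_\alpha/C_2+W,\label{w3}\\
U&\le W.\label{w4}
\end{align}
It is enough to find such a variable for each inequality and to add them up.

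For \eqref{w1}, apply Proposition~\ref{prop} with $\theta=1.1$ to $u_\alpha=a_\alpha$ and to $u_\alpha=h_\alpha^2/\lambda$, and recall that $D_\circ\le C\epsilon r$.

For \eqref{w2}, let $f$ be $h$ or $g$. If $\alpha\le\bar\alpha$, then
\[
0\le f_\alpha-f_{\bar\alpha}\le f_\alpha(1-f_{\bar\alpha})\le g_\alpha(1-h_{\bar\alpha}).
\]
If $\alpha\ge\bar\alpha$, the same holds with $\alpha$ and $\bar\alpha$ exchanged. Together with \eqref{Dm}, this gives
\begin{equation}\label{cross}
\E(Z_\alpha^f)^2\le m_\alpha L_{\bar\alpha}+m_{\bar\alpha}L_\alpha\le C_3\epsilon^2r(r+T_\alpha),
\end{equation}
where $C_3$ depends only on $C_2$. The vectors $|f_\alpha-f_{\bar\alpha}|$ form a chain on each side of $\bar\alpha$. Lemma~\ref{gauss}, applied to both chains with $s=1/(100C_3\epsilon r)$, yields $|Z_\alpha^f|\le\epsilon(r+T_\alpha)/100+W'$, where $W'\ge0$ and $\E W'\le C\epsilon r$. This proves \eqref{w2}.

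For \eqref{w3}, the monotonicity of $\Pen$ gives
\[
(1-\hat\sigma_\alpha^2)\Pen(\alpha)\le2\Phi\Pen(\alpha)+[\Delta-2\Phi]_+\Pen(\alpha_\circ).
\]
By the definition of $\Phi$, we have ${\rm e}^{-N\Phi^2}\le\Pen(\alpha^\circ)/\Pen(\alpha_\circ)$ and $N^{-1/2}\le2\Phi$. So by Lemma~\ref{var} the last term has mean at most $\sqrt{\pi/N}\,\Pen(\alpha^\circ)\le C\Phi r$.

For \eqref{w4}, note that $\Pen(\bar\alpha)\E\hat\sigma_{\bar\alpha}^2\le\Pen(\bar\alpha)+r\le Cr$ by \eqref{r}. Lemma~\ref{var} then gives $\E|U|\le Cr/\sqrt N+D(\bar\alpha)\le C\delta r$.

\medskip\noindent\emph{Step 3: localization.}
Let $\kappa=\epsilon/50+4\Phi/C_2$. Since $\epsilon\le1$ and $\Phi\le C_2/200$, we have $\kappa\le1/20$ and $\delta\le2$. Substituting \eqref{w1}--\eqref{w4} in \eqref{basic}, we obtain
\begin{equation}\label{key}
L_{\hat\alpha}+0.1\,Q_{\hat\alpha}\le r+\kappa T_{\hat\alpha}+5W .
\end{equation}
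The left-hand side is at least $T_{\hat\alpha}/10$, so
\begin{equation}\label{loc}
T_{\hat\alpha}\le20r+100W .
\end{equation}
Thus $\E T_{\hat\alpha}\le Cr$, and \eqref{key} and \eqref{w2} give
\[
\E L_{\hat\alpha}\le(1+C\delta)r,\qquad\E|Z_{\hat\alpha}^h|+\E|Z_{\hat\alpha}^g|\le C\delta r .
\]

The only term of \eqref{loss} left to bound is $\eta'_{\hat\alpha}$. If $T_{\hat\alpha}>40r$, then $T_{\hat\alpha}\le200W$ by \eqref{loc}, and so $\eta'_{\hat\alpha}\le181W$ by \eqref{w1}. Otherwise $\hat\alpha$ lies in the nonrandom set $A=\{\alpha:T_\alpha\le40r\}$. By \eqref{max} and \eqref{Dm},
\[
\E\eta'_{\hat\alpha}\le181\,\E W+\E\sup_{\alpha\in A}|\eta'_\alpha|
\le181\,\E W+2\sup_{\alpha\in A}D(\alpha)\le C\delta r .
\]
Taking the mean of \eqref{loss} at $\alpha=\hat\alpha$, we arrive at $\E\|\beta-\hat\beta_{\hat\alpha}\|^2\le(1+C\delta)r$. This proves Theorem~\ref{thm2}, and with it Theorem~\ref{thm1}. \qed

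\medskip\noindent\textbf{Remark.}
The factor $\sqrt2$ in $Q^+(\alpha)=\sqrt2\,q_\alpha$ is part of the definition of the penalty in \cite{G1,G2}. It was used only to get the constant $0.9$ in \eqref{w1}. If $Q^+(\alpha)$ is replaced by the smaller quantity $q_\alpha$ and $\gamma>0$, then the choice $\theta=(1+\gamma)^{1/3}$ gives \eqref{w1} with $1/\theta$ in place of $0.9$. The same proof then yields \eqref{main} for this lighter penalty, but $C$ and the admissible size of $\Phi$ depend on $\gamma$ as well.

\end{document}
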